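\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tor}{Tor}

\title[Criteria for the Bogomolov--Positselski property]{Short proofs of Feuerpfeil's criteria for the Bogomolov--Positselski property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feuerpfeil related the criteria of Positselski and of Quadrelli--Weigel for the Bogomolov--Positselski property by a four-term exact sequence. We obtain this sequence as a segment of a single long exact sequence of $\Tor$. We also give short direct proofs of his two other main theorems. His weak Koszulity criterion follows from a diagram chase, which shows that one of its two hypotheses can be dropped. Module Koszulity for pro-$p$ groups of elementary type follows from a filtration of their cohomology by exterior algebras.
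\end{abstract}

\maketitle

\section{Introduction}

\subsection{Oriented pro-\texorpdfstring{$p$}{p} groups and the Bogomolov--Positselski property}
Fix a prime $p$ and put $k=\FF_p$. Group cohomology is continuous, and omitted coefficients are $k$. An \emph{oriented pro-$p$ group} $(G,\theta)$ is a pro-$p$ group with a continuous character $\theta\colon G\to\ZZ_p^\times$. It is \emph{torsion-free} if $p\neq2$ or $\theta(G)\subseteq1+4\ZZ_2$. Let $K=K_\theta(G)$ be the closed normal subgroup generated by the elements $h^{-\theta(g)}ghg^{-1}$ with $g\in G$ and $h\in\ker\theta$. Following \cite{EQ}, the pair is \emph{Kummerian} if $\ker(\theta)/K$ is a free abelian pro-$p$ group. If moreover $K$ is a free pro-$p$ group, the pair has the \emph{Bogomolov--Positselski property}.

The motivating example is the maximal pro-$p$ Galois group, with its cyclotomic character, of a field containing a primitive $p$-th root of unity (and $\sqrt{-1}$ if $p=2$). This pair is torsion-free and Kummerian \cite{EQ}. Positselski's version of Bogomolov's conjecture \cite[Conjecture~2]{Pos} predicts that $K$ is free.

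From now on $(G,\theta)$ is torsion-free and Kummerian; it need not be finitely generated. Then $Q:=G/K$ is the maximal $\theta$-abelian quotient, also denoted $G(\theta)$. Inflation identifies $\rmH^1(Q)$ with $V:=\rmH^1(G)$, and $\rmH^\bullet(Q)$ is the exterior algebra on $V$ \cite[Example~4.3]{QW}. We write
\[
\Lambda:=\rmH^\bullet(Q)=\Lambda(V),\qquad B:=\rmH^\bullet(G),\qquad I:=\ker(\psi\colon\Lambda\to B),
\]
where $\psi$ is inflation. Note that $I_0=I_1=0$. The group $G$ is \emph{$\rmH^\bullet$-quadratic} if $B$ is generated in degree $1$ with relations in degree $2$. In that case
\begin{equation}\label{eq:quad}
\psi\text{ is surjective}\qquad\text{and}\qquad I=I_2\Lambda .
\end{equation}
Indeed, the presentation of $B$ as a quotient of the tensor algebra on $V$ factors through $\Lambda$, and $\Lambda$ is graded-commutative.

Two criteria for the freeness of $K$ concern $\rmH^\bullet$-quadratic groups. Positselski \cite[Theorem~2]{Pos} showed that it suffices for the shifted ideal $I(2)$ to be a Koszul $\Lambda$-module. Quadrelli and Weigel \cite[Theorem~4.5]{QW} showed that $K$ is free exactly when the differential $d_2^{2,1}$ of the Hochschild--Serre spectral sequence
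\begin{equation}\label{eq:HS}
E_2^{s,t}=\rmH^s(Q,\rmH^t(K))\Longrightarrow\rmH^{s+t}(G)
\end{equation}
is injective, and asked how the two criteria are related.

\subsection{Main results and structure of the paper}
Feuerpfeil answered this question with the following theorem, the principal result of \cite{Feu}. Here $\rmH_{i,j}(\Lambda,M)$ is the part of $\Tor_i^\Lambda(M,k)$ of internal degree $j$.

\begin{mainthm}\label{thm:A}
Suppose that $G$ is $\rmH^\bullet$-quadratic, and consider the graded $\Lambda$-module $N:=E_2^{\bullet,1}=\rmH^\bullet(Q,\rmH^1(K))$. There is an exact sequence
\[
0\to\rmH_{1,2}(\Lambda,N)\to\rmH_{2,4}(\Lambda,B)\to\ker d_2^{2,1}\to\rmH_{0,2}(\Lambda,N)\to0 .
\]
Hence $d_2^{2,1}$ is injective precisely when $\rmH_{1,2}(\Lambda,N)\to\rmH_{2,4}(\Lambda,B)$ is bijective and $\rmH_{0,2}(\Lambda,N)=0$.
\end{mainthm}

The proof in \cite[Section~4.1]{Feu} takes the exact sequence $0\to\ker d_2^{\bullet,1}\to N\to\Lambda(2)\to B(2)\to0$ from \cite[Proposition~4.4]{QW}. It then computes three pages of a second spectral sequence, that of the hyperhomology of this complex. We replace the last two terms by $I(2)$, after which the theorem can be read off from the long exact sequence of $\Tor$. The properties of $d_2^{\bullet,1}$ that we need already appear in \cite{QW,Feu}, and we prove them again.

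The second main theorem of \cite{Feu} weakens Positselski's hypothesis.

\begin{mainthm}\label{thm:B}
Suppose that $G$ is $\rmH^\bullet$-quadratic and that $\rmH_{i,i+3}(\Lambda,I)=0$ for every $i\geq0$. Then $K$ is a free pro-$p$ group.
\end{mainthm}

In \cite{Feu} it is assumed in addition that $I(2)$ is a quadratic module. The proof there combines Theorem~\ref{thm:A}, the Quadrelli--Weigel criterion, and an adaptation of Positselski's theorem on conilpotent comodules \cite[Theorem~4]{Pos}. We use none of these, and show directly that $\rmH^2(K)=0$. Our tool is the coaugmentation filtration of \cite{PV,Pos}, and Lemma~\ref{lem:res} is a form of the Koszul duality established in \cite{PV}. The diagram chase which follows it is an elementary substitute for a spectral sequence of Eilenberg--Moore type; compare Papadima and Suciu \cite{PS} for CW-complexes.

The third main theorem of \cite{Feu} verifies Positselski's hypothesis for the groups of Definition~\ref{def:ET}.

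\begin{mainthm}\label{thm:C}
If $(G,\theta)$ is torsion-free and of elementary type, then $I(2)$ is a Koszul $\Lambda$-module.
\end{mainthm}

The original proof uses a computation with quadratic duals for Demushkin groups and a K\"unneth formula for $\Tor$. We instead filter the augmentation ideal of $B$. This is the method of linear quotients and Koszul filtrations from commutative algebra \cite{HT,CTV}. Related arguments over $B$, rather than over $\Lambda$, appear in \cite{MPPT}.

Section~\ref{sec:hom} lists the standard facts on $\Tor$ that we use. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:AB}, and Theorem~\ref{thm:C} in Section~\ref{sec:C}. The three proofs are independent of each other. For the basic properties of profinite group cohomology we refer to \cite[Chapters~I and~II]{NSW}.

\section{Homology of graded algebras}\label{sec:hom}

Let $\Lambda$ be the exterior algebra on any $k$-vector space. Modules are graded right modules, bounded below. The subscript $+$ denotes the part of positive degree. We put $M(r)_j=M_{j+r}$, so that $\rmH_{i,j}(\Lambda,M(r))=\rmH_{i,j+r}(\Lambda,M)$. A module $M$ is \emph{Koszul} if $\rmH_{i,j}(\Lambda,M)=0$ whenever $i\neq j$. The following facts are standard; see \cite[Chapters~1 and~2]{PP}.

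\begin{enumerate}
\item[(H1)] We have $\rmH_0(\Lambda,M)=M/M\Lambda_+$. In particular, a Koszul module is generated in degree $0$.
\item[(H2)] If $M$ vanishes in degrees less than $m$, then $\rmH_{i,j}(\Lambda,M)=0$ for $j<i+m$. This is visible on the bar complex, whose terms are $M\otimes\Lambda_+^{\otimes i}$.
\item[(H3)] If $0\to M'\to F\to M\to0$ is exact and $F$ is free on generators of degree $0$, then $\rmH_{i,j}(\Lambda,M')\cong\rmH_{i+1,j}(\Lambda,M)$ for $i\geq0$ and $j>0$. This follows from the long exact sequence of $\Tor$.
\item[(H4)] The trivial module $k$ is Koszul. The case of infinitely many generators follows from the finite case, because the bar complex commutes with direct limits.
\end{enumerate}

\section{The proofs of Theorem~\ref{thm:A} and Theorem~\ref{thm:B}}\label{sec:AB}

\subsection{Proof of Theorem~\ref{thm:A}}
Consider $d:=d_2^{\bullet,1}\colon N\to\Lambda(2)$ and put $Z:=\ker d$, so that $Z_2=\ker d_2^{2,1}$. The spectral sequence \eqref{eq:HS} is multiplicative and $d_2$ vanishes on its bottom row, so $d$ is a map of right $\Lambda$-modules.

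The edge map $\psi$ kills the image of $d$, and the five-term exact sequence gives $d(N_0)=I_2$. Since $I=I_2\Lambda$, we obtain a short exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow Z\longrightarrow N\overset{d}{\longrightarrow}I(2)\longrightarrow0 .
\end{equation}
Since $\psi$ is surjective, $E_\infty^{s,t}=0$ for $t>0$. For $s\leq1$, no nonzero differential arrives at position $(s,1)$, and only $d_2$ can leave it. Hence $Z_s=E_\infty^{s,1}=0$ for $s\leq1$.

Now take the long exact sequence of $\Tor$ for \eqref{eq:ses} in internal degree $2$:
\begin{multline*}
\rmH_{1,2}(\Lambda,Z)\to\rmH_{1,2}(\Lambda,N)\to\rmH_{1,4}(\Lambda,I)\\
\to\rmH_{0,2}(\Lambda,Z)\to\rmH_{0,2}(\Lambda,N)\to\rmH_{0,4}(\Lambda,I).
\end{multline*}
As $Z$ vanishes below degree $2$, (H2) and (H1) give $\rmH_{1,2}(\Lambda,Z)=0$ and $\rmH_{0,2}(\Lambda,Z)=Z_2=\ker d_2^{2,1}$. As $I=I_2\Lambda$, (H1) gives $\rmH_{0,4}(\Lambda,I)=0$. Finally, (H3) applied to $0\to I\to\Lambda\to B\to0$ gives $\rmH_{1,4}(\Lambda,I)\cong\rmH_{2,4}(\Lambda,B)$. This is the required sequence, and the last assertion of the theorem follows from its exactness.\qed

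\subsection{Proof of Theorem~\ref{thm:B}}
Let $C$ be the discrete $Q$-module of continuous functions $Q\to k$. By Shapiro's lemma,
\[
\rmH^\bullet(Q,C)=k\qquad\text{and}\qquad\rmH^\bullet(G,C)=\rmH^\bullet(K).
\]
Put $C_n=0$ for $n<0$, and define submodules $C_n\subseteq C$ for $n\geq0$ by
\[
T_n:=C_n/C_{n-1}=(C/C_{n-1})^Q.
\]
We also put $T_{-1}=0$. Every element of $C$ lies in a finite submodule, on which the pro-$p$ group $Q$ acts unipotently. Thus $C=\bigcup_nC_n$.

Let $\Gamma$ be $Q$ or $G$. It acts trivially on $T_n$, so $\rmH^\bullet(\Gamma,T_n)=T_n\otimes\rmH^\bullet(\Gamma)$. The extensions $0\to T_{n-1}\to C_n/C_{n-2}\to T_n\to0$ have connecting maps
\[
\delta_\Gamma\colon\rmH^j(\Gamma,T_n)\longrightarrow\rmH^{j+1}(\Gamma,T_{n-1}).
\]
Like all connecting maps, these are right $\rmH^\bullet(\Gamma)$-linear and commute with inflation.

\begin{lem}\label{lem:res}
The maps $\delta_Q$ make the modules $(T_n\otimes\Lambda)(-n)$, $n\geq0$, into a free resolution of $k$. Consequently, $\rmH_{n,n+q}(\Lambda,B)$ is the homology of
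\[
\rmH^{q-1}(G,T_{n+1})\overset{\delta_G}{\longrightarrow}\rmH^q(G,T_n)\overset{\delta_G}{\longrightarrow}\rmH^{q+1}(G,T_{n-1}).
\]
\end{lem}

\begin{proof}
We show by induction that $M^{n}:=\rmH^\bullet(Q,C/C_{n-1})$ is Koszul. For $M^0=k$ this is (H4). If $M^n$ is Koszul, it is generated by its degree $0$ part, which is $T_n$. The cohomology sequence of $0\to T_n\to C/C_{n-1}\to C/C_n\to0$ therefore breaks up into
\[
0\longrightarrow M^{n+1}(-1)\longrightarrow T_n\otimes\Lambda\longrightarrow M^n\longrightarrow0,
\]
and $M^{n+1}$ is Koszul by (H3). Splicing these sequences gives a free resolution of $k$. Its differentials are the maps $\delta_Q$, by naturality of connecting maps.

Tensor this resolution over $\Lambda$ with $B$. The resulting differentials are $B$-linear and agree with $\delta_G$ on the generators $T_n$, so they equal $\delta_G$. The homology is $\Tor^\Lambda(k,B)$, which is isomorphic to $\Tor^\Lambda(B,k)$ because $\Lambda$ and $B$ are graded-commutative.
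\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $\rmH_{n,n+2}(\Lambda,B)=0$ for all $n\geq0$. For $n=0$ this holds because $\psi$ is surjective. For $n\geq1$ the group is $\rmH_{n-1,n+2}(\Lambda,I)$ by (H3), and vanishes by hypothesis.

Let $F_n$ be the image of $\rmH^2(G,C_n)$ in $\rmH^2(G,C)$. We claim that $F_n=F_{n-1}$ for all $n\geq0$. Take $x\in\rmH^2(G,C_n)$, with image $\bar x\in\rmH^2(G,T_n)$. Since $\bar x$ lifts to $\rmH^2(G,C_n/C_{n-2})$, we have $\delta_G\bar x=0$. By Lemma~\ref{lem:res}, $\bar x$ lies in $\delta_G\rmH^1(G,T_{n+1})$. It therefore maps to zero in $\rmH^2(G,C_{n+1}/C_{n-1})$, and so also in $\rmH^2(G,C/C_{n-1})$. This means that the image of $x$ in $\rmH^2(G,C)$ belongs to $F_{n-1}$, which proves the claim.

Since $F_{-1}=0$ and cohomology commutes with direct limits,
\[
\rmH^2(K)=\rmH^2(G,C)=\bigcup_nF_n=0 .
\]
A pro-$p$ group with vanishing $\rmH^2$ is free \cite[Proposition~3.5.17]{NSW}.
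\end{proof}

\begin{rem}
The last two paragraphs work in any degree $q$ and do not use that $B$ is quadratic: if $\rmH_{n,n+q}(\Lambda,B)=0$ for all $n\geq0$, then $\rmH^q(K)=0$.
\end{rem}

\section{Module Koszulity for oriented pro-\texorpdfstring{$p$}{p} groups of elementary type}\label{sec:C}

By a \emph{Demushkin group} we mean a finitely generated pro-$p$ group of cohomological dimension $2$ whose $\rmH^2$ is one-dimensional and whose cup product on $\rmH^1$ is non-degenerate.

\begin{defn}\label{def:ET}
The oriented pro-$p$ groups of \emph{elementary type} are those built from $\ZZ_p$, with any orientation, and from Demushkin groups, with their Kummerian orientation, by finitely many steps of two kinds:
\begin{enumerate}
\item forming the free pro-$p$ product of two oriented groups;
\item passing from $(G',\theta')$ to $\ZZ_p\rtimes G'$, where $G'$ acts through $\theta'$ and the orientation is inflated from $G'$.
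\end{enumerate}
\end{defn}

Iterating (2) gives $\ZZ_p^r\rtimes G'$, so this is the class considered in \cite{Feu}. Neither step shrinks the image of the orientation, so a torsion-free group in this class is built from torsion-free ones. These groups are Kummerian (see \cite{EQ} and \cite[Section~5]{QW}), which we need only in order that $\psi$ be defined.

Call a $\Lambda(V)$-module \emph{linearly filtered} if it has a finite filtration by graded submodules in which every successive quotient has the form $\Lambda(V/W)(-1)$ for some subspace $W\subseteq V$. Taking $W=V$ gives $k(-1)$. An extension of linearly filtered modules is linearly filtered.

\begin{prop}\label{prop:filt}
If $(G,\theta)$ is torsion-free and of elementary type, then the $\Lambda(V)$-module $B_+$ is linearly filtered.
\end{prop}

\begin{proof}
We use induction on the construction of $G$. For $G=\ZZ_p$ we have $B_+=k(-1)$.

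Let $G$ be a Demushkin group and choose $0\neq\chi\in V$. By non-degeneracy, $W=\{v\in V:\chi\cup v=0\}$ is a hyperplane, and $\chi B=k\chi\oplus B_2\cong\Lambda(V/W)(-1)$. The quotient $B_+/\chi B$ is concentrated in degree $1$, so it is a finite sum of copies of $k(-1)$.

Let $G$ be the free product of $G'$ and $G''$, and mark the objects attached to the factors by primes. Restriction gives $V=V'\oplus V''$ and $B_+=B'_+\oplus B''_+$ \cite[Theorem~4.1.4]{NSW}. Here $\Lambda(V)$ acts on $B'_+$ through $\Lambda(V')$. A quotient $\Lambda(V'/W)(-1)$ in a filtration of $B'_+$ is thus the $\Lambda(V)$-module $\Lambda(V/(W\oplus V''))(-1)$. The same applies to $B''_+$, so both summands are linearly filtered.

Finally let $G=\ZZ_p\rtimes G'$. Since $\theta'\equiv1\pmod p$, the map $u\colon(a,g)\mapsto a\bmod p$ is a homomorphism. The classes $1,u$ restrict to a basis of $\rmH^\bullet(\ZZ_p)$, so by the Leray--Hirsch theorem they form a basis of $B$ over $B'$. They also form a basis of $\Lambda(V)$ over $\Lambda(V')$. Hence $B\cong B'\otimes_{\Lambda(V')}\Lambda(V)$, and there is an exact sequence
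\[
0\longrightarrow B'_+\otimes_{\Lambda(V')}\Lambda(V)\longrightarrow B_+\longrightarrow k(-1)\longrightarrow0,
\]
whose last term is spanned by $u$. The functor $-\otimes_{\Lambda(V')}\Lambda(V)$ is exact and takes $\Lambda(V'/W)$ to $\Lambda(V/W)$. So the first term is linearly filtered, and therefore so is $B_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For a subspace $W\subseteq V$, the algebra $\Lambda=\Lambda(V)$ is free over $\Lambda(W)$, and $\Lambda(V/W)=k\otimes_{\Lambda(W)}\Lambda$. Thus $\rmH_{i,j}(\Lambda,\Lambda(V/W))\cong\rmH_{i,j}(\Lambda(W),k)$, and $\Lambda(V/W)$ is a Koszul $\Lambda$-module by (H4).

By Proposition~\ref{prop:filt} and the long exact sequence of $\Tor$, the module $B_+(1)$ is Koszul. In particular $B_+$ is generated by $V$, so $\psi$ is surjective. Moreover, the sequence $0\to B_+\to B\to k\to0$ shows that $\rmH_{i,j}(\Lambda,B)=0$ for $j>i+1$. By (H3) we get $\rmH_{i,j}(\Lambda,I)=0$ for $j>i+2$. For $j<i+2$ the same group vanishes by (H2), since $I_0=I_1=0$. Hence $I(2)$ is Koszul.
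\end{proof}

\end{document}
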